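\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title[Signed solutions for Osgood vector fields]
{An elementary proof of uniqueness \\ for signed solutions of the
continuity equation \\ under the Osgood condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ambrosio and Bernard showed that, under a two-sided Osgood condition
on the velocity field, signed measures solving the continuity equation
are transported by the flow. We prove their theorem by inserting in
the equation an explicit test function, a smoothed maximum of cut-offs
centred on finitely many trajectories. No decomposition of currents,
superposition principle, optimal transport or Fourier analysis is
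needed, and neither the field nor the solution is regularized.
\end{abstract}

\maketitle

\section{Introduction}

A Borel vector field $V:(0,T)\times\R^d\to\R^d$, also written
$V_t(x)=V(t,x)$, moves points according to
\begin{equation}\tag{ODE}
\dot\gamma(t)=V(t,\gamma(t))
\end{equation}
and measures according to
\begin{equation}\tag{PDE}
\partial_t\mu_t+\Div(V_t\mu_t)=0 .
\end{equation}
Throughout, the field obeys the bound
\begin{equation}\tag{B}
\|V(t,x)\|\le D(t)\quad\text{for all $t,x$, where }D\in L^1(0,T).
\end{equation}
We call \emph{trajectory} an absolutely continuous curve
$\gamma:[0,T]\to\R^d$ satisfying (ODE) for a.e.\ $t$. We call
\emph{bounded solution} a family of signed Borel measures $\mu_t$
which solves (PDE) in distributions and satisfies
$|\mu_t|(\R^d)\le M$ for a.e.\ $t$ and some $M<\infty$. As in
\cite{AB}, we always take the representative which is continuous on
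$[0,T]$ in duality with $C_c(\R^d)$. This gives a meaning to $\mu_0$,
and the bound $M$ then holds at every time. With the notation
$$
L\varphi=\partial_t\varphi+\langle V,\nabla_x\varphi\rangle ,
$$
the equation takes the usual form
\begin{equation}\label{weak}
\int\varphi(S,\cdot)\,d\mu_S-\int\varphi(0,\cdot)\,d\mu_0
=\int_0^S\!\!\int L\varphi\,d\mu_t\,dt
\end{equation}
for $S\in[0,T]$ and $\varphi\in C^1_c([0,T]\times\R^d)$, as one sees
by multiplying $\varphi$ by cut-offs in time which approach the
indicator function of $(0,S)$.

For nonnegative measures, the superposition principle
\cite[Chapter~8]{AGS} reduces uniqueness for (PDE) to uniqueness for
(ODE). For signed measures this implication is false in general
\cite{BG}. We are concerned here with a quantitative condition under
which both equations are well posed. Let $\rho:[0,1)\to[0,\infty)$ be
continuous and non-decreasing, with $\rho(0)=0$ and
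$\int_0^1 ds/\rho(s)=\infty$. The two-sided Osgood condition asks
that, for some nonnegative $C\in L^1(0,T)$,
\begin{equation}\tag{O}
|\langle V(t,x)-V(t,y),x-y\rangle|\le C(t)\,\|x-y\|\,\rho(\|x-y\|)
\end{equation}
whenever $t\in(0,T)$ and $\|x-y\|<1$. Under (O) and (B), exactly one
trajectory $t\mapsto X(s,t,x)$ passes through $x$ at time $s$, and the
maps $X(s,t,\cdot)$ are homeomorphisms of $\R^d$; we come back to this
point below. Our purpose is to give a short proof of the following
theorem of Ambrosio and Bernard \cite[Theorem~1]{AB}.

\begin{thm}\label{main}
Assume {\rm (O)} and {\rm (B)}. Then every bounded solution of
{\rm (PDE)} is given by
\begin{equation}\label{repr}
\mu_t=X(0,t,\cdot)_\#\mu_0\qquad\text{for all }t\in[0,T],
\end{equation}
and is thus determined by $\mu_0$.
\end{thm}

Divergence-free log-Lipschitz fields were treated earlier by Bahouri
and Chemin \cite{BC} with Littlewood--Paley theory; see \cite{DF} for
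a recent use of this theory with Osgood moduli. The proof in
\cite{AB}, also presented in \cite{Be}, rests on Smirnov's
decomposition of normal currents \cite{Sm}. Colombo and Sorella
\cite{CS} have since obtained a decomposition of the same type from
the superposition principle in space-time. Clop, Jylh\"a, Mateu and
Orobitg \cite{CJMO}, following Seis \cite{Se}, instead differentiate
in time an optimal transport cost between the positive and negative
parts of a solution. They allow unbounded fields, but impose the
Osgood bound on the whole increment of $V_t$.

We shall show directly that a compact set keeps its signed mass while
it is carried by the flow. By (O), each trajectory has an arbitrarily
narrow cut-off $f$ with $|Lf|\le\eps C(t)$. A smoothed maximum of such
cut-offs satisfies the same bound, however many there are, and it
approximates the indicator function of the moving set.

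The closest precedent is the strategy of Caravenna and Crippa
\cite{CC1,CC2}. They observed that a test function adapted to a tube
of trajectories may have a very large gradient, provided its
derivative along the flow is controlled, and they produce such
functions by a directional Lipschitz extension theorem. Here a formula
takes the place of that theorem. Its ingredients are classical. The
cut-off is made from a primitive of $1/(\rho+\delta)$, like the cost
in \cite{Se,CJMO}, and is truncated in the manner of Yamada and
Watanabe \cite{YW}. Taking a supremum of translates is the
sup-convolution of viscosity theory, applied to transport equations in
\cite{LS}. The smoothed maximum is the log-sum-exp function of convex
analysis \cite[\S3.1.5]{BV}.

It remains to say how the flow is obtained. The continuity of $V_t$ is
left undecided in \cite{AB}, where $X$ is therefore defined through
Filippov's differential inclusion. The next lemma shows that the
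inclusion reduces to (ODE), so that our $X$ is the flow of \cite{AB}.

\begin{lem}\label{cont}
Under {\rm (O)} and {\rm (B)}, the map $V_t$ is continuous for
a.e.\ $t$.
\end{lem}

\begin{proof}
Fix $t$ with $C(t)$ and $D(t)$ finite. For all $x,x',y$,
\begin{align*}
\langle V_t(x')-V_t(x),x-y\rangle
={}&\langle V_t(x')-V_t(y),x'-y\rangle
   -\langle V_t(x)-V_t(y),x-y\rangle\\
&+\langle V_t(x')-V_t(y),x-x'\rangle .
\end{align*}
Let $\|x-x'\|=r^2$ with $0<r<1/2$. Choose $y$ with $\|x-y\|=r$ so that
the left side equals $r\|V_t(x')-V_t(x)\|$. Since $\|x'-y\|\le2r$, we
obtain
\[
\|V_t(x')-V_t(x)\|\le 3C(t)\rho(2r)+2D(t)r .\qedhere
\]
\end{proof}

By Carath\'eodory's existence theorem \cite[Chapter~2]{CL}, a Borel
field which is continuous in $x$ for a.e.\ $t$ and satisfies (B) has a
trajectory through every point of $[0,T]\times\R^d$. Uniqueness and
continuous dependence are Osgood's criterion, which we recover in
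passing in Section~\ref{test}, where the test functions are prepared.
Theorem~\ref{main} is proved in Section~\ref{pf}.

\section{Test functions moving with the flow}\label{test}

From now on (O) and (B) are in force. We begin with the cut-off around
a single trajectory.

\begin{lem}\label{cutoff}
For each $\eps\in(0,1)$ there is a non-increasing $C^1$ function
$\chi_\eps:[0,\infty)\to[0,1]$, equal to $1$ near $0$ and to $0$ on
$[\eps,\infty)$, with the following property. If $\gamma$ is a
trajectory and $f(t,x)=\chi_\eps(\|x-\gamma(t)\|)$, then
\begin{equation}\label{Lf}
|Lf(t,x)|\le\eps\,C(t)\qquad\text{for a.e.\ $t$ and all $x$.}
\end{equation}
\end{lem}

\begin{proof}
As $\rho$ is monotone, $\int_0^\eps ds/\rho(s)=\infty$. By monotone
convergence, $\int_0^\eps ds/(\rho(s)+\delta)>1/\eps$ for some
$\delta>0$. Hence there is a continuous function $h$, compactly
supported in $(0,\eps)$, with $0\le h\le\eps/(\rho+\delta)$ there and
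$\int h=1$. Set $\chi_\eps(r)=\int_r^\infty h(s)\,ds$.

Let $t$ be a time at which $\gamma$ satisfies (ODE), and put
$r=\|x-\gamma(t)\|$. If $r\notin(0,\eps)$, then $Lf(t,x)=0$.
Otherwise, by (O),
\[
|Lf(t,x)|
=\frac{h(r)}{r}\,
\bigl|\langle V_t(x)-V_t(\gamma(t)),x-\gamma(t)\rangle\bigr|
\le C(t)h(r)\rho(r)\le\eps\,C(t).\qedhere
\]
\end{proof}

Osgood's criterion follows at once. If $\tilde\gamma$ is a second
trajectory, the derivative of $f(t,\tilde\gamma(t))$ is
$(Lf)(t,\tilde\gamma(t))$. So, when $\eps\|C\|_{L^1}<1$, the function
$\chi_\eps(\|\tilde\gamma-\gamma\|)$ cannot take both the values $1$
and $0$: trajectories which are close enough at one time are
$\eps$-close at all times. Thus $X(s,t,\cdot)$ is well defined and
continuous, with inverse $X(t,s,\cdot)$.

Trajectories need not be $C^1$, so we record a routine extension of
\eqref{weak}.

\begin{lem}\label{admissible}
Let $\Gamma:[0,T]\to\R^m$ be absolutely continuous, and let
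$\Phi\in C^1(\R^m\times\R^d)$ satisfy $\Phi(z,x)=0$ for
$\|x\|\ge\|z\|+1$. Then every bounded solution satisfies \eqref{weak}
with $\varphi(t,x)=\Phi(\Gamma(t),x)$.
\end{lem}

\begin{proof}
Take smooth curves $\Gamma_k$ with $\Gamma_k\to\Gamma$ uniformly and
$\dot\Gamma_k\to\dot\Gamma$ in $L^1$. Then \eqref{weak} holds for
$\varphi_k(t,x)=\Phi(\Gamma_k(t),x)$, and
$$
L\varphi_k=\langle\dot\Gamma_k,\nabla_z\Phi(\Gamma_k,x)\rangle
+\langle V,\nabla_x\Phi(\Gamma_k,x)\rangle .
$$
For $z$ in a bounded set, $\Phi$ and its gradient are bounded and
uniformly continuous. Therefore $\varphi_k\to\varphi$ uniformly and,
by (B), $\int_0^T\sup_x|L\varphi_k-L\varphi|\,dt\to0$. Since
$|\mu_t|(\R^d)\le M$, we can pass to the limit in \eqref{weak}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

Fix $S\in[0,T]$, $\eps\in(0,1)$ and a nonempty compact set
$K\subset\R^d$. Let $(a_i)_{i\ge1}$ be a dense sequence in $K$ and let
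$\gamma_i(t)=X(0,t,a_i)$. For each $t$, the points $\gamma_i(t)$ are
dense in the compact set $K_t=X(0,t,K)$. Define
$$
f_i(t,x)=\chi_\eps(\|x-\gamma_i(t)\|),\qquad
\varphi_N=\frac1N\log\Bigl(\frac1N\sum_{i=1}^Ne^{Nf_i}\Bigr).
$$
The function $\varphi_N$ takes values in $[0,1]$ and vanishes where
$f_1,\dots,f_N$ all vanish. Since $\chi_\eps(\|\cdot\|)$ is $C^1$ and
supported in the unit ball, $\varphi_N$ has the form required in
Lemma~\ref{admissible}, with $\Gamma=(\gamma_1,\dots,\gamma_N)$. By
the chain rule,
$$
L\varphi_N=\frac{\sum_{i=1}^Ne^{Nf_i}\,Lf_i}{\sum_{i=1}^Ne^{Nf_i}}
$$
is a convex combination of the $Lf_i$. Hence \eqref{Lf} gives
$|L\varphi_N|\le\eps C(t)$ for a.e.\ $t$ and all $x$, and \eqref{weak}
yields
\begin{equation}\label{estimate}
\Bigl|\int\varphi_N(S,\cdot)\,d\mu_S
-\int\varphi_N(0,\cdot)\,d\mu_0\Bigr|\le\eps M\|C\|_{L^1}.
\end{equation}

A sum of $N$ positive terms lies between its largest term and $N$
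times that term, so
$$
\max_{i\le N}f_i-\frac{\log N}{N}\le\varphi_N\le\max_{i\le N}f_i .
$$
As $\chi_\eps$ is continuous and non-increasing, it follows that, for
every $(t,x)$,
$$
\lim_{N\to\infty}\varphi_N(t,x)=\sup_{i\ge1}f_i(t,x)
=\chi_\eps(\dist(x,K_t)).
$$
When $\eps\to0$, the right side tends at every point to the indicator
function of $K_t$. We let $N\to\infty$ and then $\eps\to0$ in
\eqref{estimate}, and find by dominated convergence
$$
\mu_S(K_S)=\mu_0(K).
$$
Since $X(0,S,\cdot)$ is a homeomorphism, every nonempty compact set is
of the form $K_S$, and its preimage is $K$. The finite signed Borel
measures $\mu_S$ and $X(0,S,\cdot)_\#\mu_0$ thus agree on compact
sets. By inner regularity they are equal, which is \eqref{repr}.
\qed

\end{document}
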